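# Two-eigenvalue gain graphs of degree five and unit weighing matrices of weight five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wissing and van Dam classified the complex unit gain graphs with two distinct eigenvalues and degree at most 4. We settle degree 5, for all orders and arbitrary complex unit gains. The connected examples form four infinite families and fifteen sporadic graphs. As a consequence we classify all unit weighing matrices of weight 5.

## 1. Introduction

Let $\mathbb T$ be the unit circle and $\omega=e^{2\pi i/3}$. We identify a *gain graph* with its gain matrix $A$, which is Hermitian with zero diagonal and entries in $\mathbb T\cup\{0\}$. The gain of a walk is the product of the entries along it. Two gain graphs are *equivalent* if they differ by relabelling, switching (conjugation by a diagonal unitary matrix), complex conjugation and negation. This is the convention of the classification in [1].

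If $A$ has two distinct eigenvalues, then $A^2=aA+kI$ with $a$ real, and the graph is $k$-regular. A *unit weighing matrix* of weight $k$ is a square matrix $W$ over $\mathbb T\cup\{0\}$ with $WW^*=kI$.

### Previous results

- Wissing and van Dam [1] classified the two-eigenvalue gain graphs with $k\le4$. For $k=5$ they treated orders at most 8 and "donut graphs", and found examples of order 12 by a random search.
- Real weighing matrices of weight 5 were classified by Chan, Rodger and Seberry [2], with a correction by Harada and Munemasa [3].
- Signed graphs with $A^2=5I$ were classified in 2026 by Levit, Mohar and Tayfeh-Rezaie [4], completing work of Stanić [5]; see also [6]. Gains $\pm i$ are treated in [7].
- Best, Kharaghani and Ramp [8] classified unit weighing matrices of weight at most 4. For weight 5 they gave a family of order 6 and excluded order 7. Order 5 is due to Haagerup [9].

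To my knowledge, all earlier classifications for $k=5$ restrict the gains, the order or the underlying graph. We remove these restrictions.

### The new result

As in [1], put
$$\mathrm{IG}(W)=\begin{pmatrix}0&W\\W^*&0\end{pmatrix},\qquad \mathrm{ND}(A)=\begin{pmatrix}A&I\\I&-A\end{pmatrix}.$$
If $A^2=kI$, then $\mathrm{ND}(A)^2=(k+1)I$. Let $S$ and $R$ be the permutation matrices indexed by $\mathbb Z_t$ with $S_{j,j+1}=R_{j,-j}=1$. Put
$$N=\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\quad X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad Y=\begin{pmatrix}0&-i\\i&0\end{pmatrix},$$
$$T_t(x)=x\,S\otimes N+\bar x\,S^{-1}\otimes N^*\qquad(t\ge3,\ x\in\mathbb T).$$
The $T_t(x)$ are the toral tessellations of [1, 10]. Let $F_n$ be the Fourier matrix of order $n$, and let $W_5=\mathrm{circ}(0,1,\omega,\omega,1)$. Let $U_6$ be $\mathrm{circ}(0,1,i,-i,-1)$ bordered by a row and a column of ones, with $0$ in the corner. The matrices $U_8,U_8',U_{10}$ are displayed in Section 5. A *$(0,2)$-graph* is a connected graph in which any two vertices have 0 or 2 common neighbours.

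**Theorem 1.** *A connected gain graph of degree 5 has exactly two distinct eigenvalues if and only if it is equivalent to one of the following.*

*(a) A member of one of four infinite families, where $x\in\mathbb T$:*

| Gain matrix | Range | Order |
|---|---|---|
| $\mathrm{ND}(T_t(x))$ | $t\ge3$ | $4t$ |
| $T_t(x)+I\otimes X$ | $t\ge3$ | $2t$ |
| $T_{2s}(x)+S^s\otimes X$ | $s\ge2$ | $4s$ |
| $T_{2s}(1)+R\otimes Y$ | $s\ge2$ | $4s$ |

*(b) The complete graph $K_6$ with all gains 1.*

*(c) One of the seven bipartite gain graphs*
$$\mathrm{IG}(F_5),\ \mathrm{IG}(U_6),\ \mathrm{IG}(U_8),\ \mathrm{IG}(U_8'),\ \mathrm{IG}(U_{10}),\ \mathrm{ND}(\mathrm{IG}(W_5)),\ \mathrm{ND}^2(\mathrm{IG}(F_3)).$$

*(d) One of seven $(0,2)$-graphs, of orders $12,16,16,16,24,28,32$, with gain $-1$ on every quadrangle. These are listed in Section 6, and each carries exactly one such gain function up to switching and negation.*

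**Corollary 2.** *Up to permuting and scaling rows and columns, transposition and conjugation, the indecomposable unit weighing matrices of weight 5 consist of one one-parameter family in each even order $n\ge6$, and ten further matrices, of orders $5,6,8,8,10,10,12,12,14,16$.*

*In particular, every unit weighing matrix of weight 5 and odd order has $F_5$ as a direct summand. A unit weighing matrix of weight 5 and order $n$ exists if and only if $n\in\{5,6,8\}$ or $n\ge10$.*

The new assertion is that these lists are complete. I claim no priority for individual examples. For instance, the second family is in [1], and the real members of the first three are in [4]. Different entries of (a) may be equivalent.

We use three published results.

- **(F1)** [9] Every complex Hadamard matrix of order 5 is equivalent to $F_5$. Every one of order 4 is equivalent to a matrix with rows $(1,1,1,1)$, $(1,1,-1,-1)$, $(1,-1,x,-x)$, $(1,-1,-x,x)$.
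- **(F2)** [8] Every unit weighing matrix of order 5 and weight 4 is equivalent to $W_5$.
- **(F3)** [11] There are exactly eight $(0,2)$-graphs of degree 5.

As in [8], we constantly use the following fact. Two, three or four unit complex numbers with sum zero are proportional, in some order, to $(1,-1)$, $(1,\omega,\omega^2)$ or $(1,-1,x,-x)$ respectively.

## 2. Non-symmetric spectrum

**Proposition 3.** *If $A$ is connected and $A^2=aA+5I$ with $a\neq0$, then $A$ is equivalent to $K_6$.*

*Proof.* Since $\operatorname{tr}A=0$, the ratio of the two eigenvalues is rational. Hence $a\ne\pm1$, as $\sqrt{21}$ is irrational. The gains of the triangles on a given directed edge sum to $a$. So every edge lies in at least two triangles, and if it lies in exactly two, both gains have real part $a/2$.

Let $u,v$ be non-adjacent with a common neighbour $w$. Each is adjacent to at least two of the other three neighbours of $w$, so they have a common neighbour $w'$ adjacent to $w$. Suppose $w,w'$ are their only common neighbours. Then $wu$ and $wv$ each lie in exactly two triangles. Since $(A^2)_{uv}=0$, the triangles $wuw'$ and $wvw'$ have opposite gains. This forces $a=0$. Hence vertices at distance 2 have at least three common neighbours.

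Fix $v$. Each neighbour of $v$ has at most two neighbours at distance 2 from $v$. So at most $\lfloor10/3\rfloor=3$ vertices are at distance 2 from $v$. No vertex is at distance 3, since on a geodesic $v,w,u,z$ the vertices $w,z$ would have at most two common neighbours. The order $n$ is even, so $n\in\{6,8\}$.

After negation, the positive eigenvalue has multiplicity $m<n/2$. Let $\theta$ be the negative eigenvalue. Then $I-A/\theta$ is the Gram matrix of $n$ unit vectors in $\mathbb C^m$. Their inner products have modulus $0$ or $\alpha$, where $\alpha^2=(n-m)/(5m)$.

If $m=1$ we get $K_6$. Otherwise $\alpha<1$, so no two vectors are parallel. The case $(n,m)=(6,2)$ is impossible, because $\mathbb C^2$ contains at most four equiangular lines. If $n=8$, each vector is orthogonal to exactly two others, so $m=3$ and $\alpha^2=1/3$. The orthogonality graph then has a cycle of length at least 4. Take consecutive vectors $p,q,r,s$ on it, with $q=e_1$ and $r=e_2$. The coordinates of $p$ and $s$ have moduli $(0,\alpha,\sqrt{2/3})$ and $(\alpha,0,\sqrt{2/3})$. Thus $|\langle p,s\rangle|=2/3\notin\{0,\alpha\}$, a contradiction. ∎

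**From now on $A$ is connected and $A^2=5I$.**

## 3. Local structure

Fix a vertex $v$ and call its neighbours the *points* $1,\dots,5$. Each vertex $u\ne v$ that has a common neighbour with $v$ gives a *block*
$$b=(A_{uj}\overline{A_{vj}})_{j=1}^5,$$
considered up to a unit scalar. The family of blocks is the *link* of $v$. A *$k$-block* has $k$ nonzero entries. We often name a block by its support.

The *ratio* of $b$ on a pair $ij$ in its support is $b_j/b_i$. The ratios are the gains of the quadrangles through $v$. Each point lies in four blocks, so the block sizes sum to 20. From $A^2=5I$, every block has sum 0, and the ratios on each pair sum to $-1$. Hence the matrix $B$ whose rows are the blocks satisfies $B^*B=5I-J$, where $J$ is the all-ones matrix.

Call two vertices *twins* if they have the same neighbourhood.

**Lemma 4.** *If $A$ has twins, it is equivalent to $\mathrm{IG}(F_5)$.*

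*Proof.* Let $v$ have a twin, and let $f\ge1$ be the number of 5-blocks in its link. A 5-block is orthogonal to all other blocks.

Suppose $f=1$, and let $p$ be the 5-block. The other sizes sum to 15, so there is a 3-block. On the support of a 2-block, $p$ is constant. On the support of a 3-block, $p$ is constant or proportional to a permutation of $(1,\omega,\omega^2)$, and it cannot be constant because its five entries sum to zero. So we may take $p=(1,\omega,\omega^2,y,-y)$, with a block $(1,\omega^2,\omega,0,0)$, where $-y$ is not a cube root of unity.

Then point 5 lies in no 2-block or 3-block, so it lies in three 4-blocks. This accounts for all blocks, and the three 4-blocks miss the points $1,2,3$ respectively. The ratios on $12$ are therefore $\omega$, $\omega^2$ and one more unit. They cannot sum to $-1$.

In general, the blocks of size at most 4 cover each point $4-f$ times. Their Gram matrix has rank $4-f$, and its nonzero eigenvalues equal 5. If $f=3$, these blocks are proportional and cover all five points, which is impossible.

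Suppose $f=2$. There are at least three blocks of size at most 4. They span a plane, so two non-proportional ones have no common zero.

- If there are at least four, one is a 2-block, say $12$. Exactly two are not proportional to it, since those all contain $345$. The supports are then $12,12,345,345$, and the Gram matrix has eigenvalue 4.
- If there are three, their zero sets partition the points. The supports are $1234,1235,45$ or $1234,125,345$. Subtracting their Gram matrix from $5I$ must give rank 1. But the principal minor on the last two blocks is $1\cdot3-1$ or $2\cdot2-1$.

Both cases are contradictory. So $f=4$, the graph is $K_{5,5}$, and (F1) applies. ∎

**From now on $A$ has no twins.** Blocks then have size at most 4, and the number $\lambda(ij)$ of blocks containing $ij$ is 1, 2 or 3. The ratios on $ij$ are accordingly
$$(-1),\qquad(\omega,\omega^2),\qquad(-1,y,-y).\tag{1}$$

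Call 2-blocks and 3-blocks *small*. Their ratios are $-1$ and $\omega^{\pm1}$ respectively, and no two of these numbers are opposite. This gives three rules.

**(R0)** A pair in no 4-block lies either in exactly one block, a 2-block, or in exactly two, both 3-blocks.

**(R1)** If a pair lies in exactly one 4-block, with ratio $\rho$, then one of the following holds.

| $\rho$ | Small blocks containing the pair |
|---|---|
| $-1$ | none |
| $1$ | two 2-blocks |
| $\omega^{\pm1}$ | one 3-block |
| $-\omega^{\pm1}$ | one 2-block and one 3-block |

**(R2)** The three ratios of a 4-block at one of its points are $-1,y,-y$. So at most one of these three pairs has $\lambda=2$.

**Proposition 5.** *Up to relabelling, every link has one of the following types.*

| Type | Supports |
|---|---|
| 1 | all ten pairs |
| 2 | $123,123$ and further small blocks |
| 3 | $123,124,134,234,15,25,35,45$ |
| 4 | $124,134,234,125,135,235,45$ |
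| 5 | $1234,135,145,235,245,14,23$ |
| 6 | $1234,1235,124,235,14,35,45$ |
| 7 | all five 4-sets |
| 8 | $1234,13,13,24,24,15,25,35,45$ |
| 9 | $1234,1234,1234,15,25,35,45$ |

*Proof.* Let $q$ be the number of 4-blocks.

**Case $q=0$.** A repeated triple gives type 2. Otherwise, regard the complements of the 3-blocks as the edges of a graph on the points. By (R0), any three points span 0 or 2 edges. So this graph is empty, $K_{1,4}$ or $K_{2,3}$, giving types 1, 3 and 4.

**Case $q=1$.** By (R1), after relabelling and conjugation the 4-block is $(1,-1,x,-x,0)$ with $x=1$ or $x=\omega$. Rules (R0) and (R1) give type 8 or type 5 respectively.

**Case $q=2$, both supports $1234$.** Each $i\le4$ lies in two small blocks. By (R2) these cover at least two pairs $ij$ with $j\le4$. By (R0) they are therefore either $i5$ and a triple inside $1234$, or $ij5$ and $ik5$ with $j\ne k$. If $123$ were a block, neither option would be available at point 4. So the small blocks are, say, $125,235,345,145$.

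Now $\lambda(13)=\lambda(24)=2$, and exactly one 4-block has ratio $-1$ on $12$. The 4-blocks are thus $(1,-1,z,-z,0)$ and $(1,-\bar z,\bar z,-1,0)$ with $z=\omega^{\pm1}$. Both have ratio $z$ on $24$, contradicting (1).

**Case $q=2$, supports $1234$ and $1235$.** Each $i\le3$ lies in two small blocks. By (R2), one of them contains another point of $123$. So no pair $i4$ lies in two 2-blocks. By (R1) and (R2) at point 4, we may assume that $34$ lies in no small block, and that $14$ lies in a 2-block and a 3-block. That 3-block must be $124$.

Symmetrically, some $i\le3$ has small blocks $i5$ and $ij5$ with $j\le3$. Necessarily $i=3$ and $j=2$. The last block is $45$, giving type 6.

**Case $q=3$.** There are three possibilities for the supports.

- They are all $1234$. Then (R0) gives type 9.
- They are $1234,1234,1235$. By (R1) and (R2) at point 5, some pair $i5$ with $i\le3$ lies in two small blocks. But $i$ lies in only one.
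- They are $1234,1235,1245$. By (R2), the only small block through 1 contains two of $3,4,5$, and the same holds for point 2. Each of $3,4,5$ lies in two small blocks, so the small blocks are, say, $134,235,45$. The pair $45$ violates (R1).

**Case $q=4$.** Since $\lambda\le3$, the 4-blocks miss four different points, say $1,2,3,4$. The remaining blocks are, say, $12$ and $34$. Then $\lambda(13)=\lambda(14)=2$, contradicting (R2) in the block $1345$.

**Case $q=5$.** Each point is missed once, giving type 7. ∎

Write $A=\mathrm{IG}(W)$ if $A$ is bipartite, and put $W=A$ otherwise. In both cases $\mathrm{IG}(W)$ is connected and has the same links as $A$. We may regard $v$ as a row of $W$ and scale it to $(1,1,1,1,1,0,\dots,0)$. The other rows meeting it form a matrix $(B\mid E)$ with
$$EE^*=5I-BB^*.\tag{2}$$

## 4. Types 7, 8, 9 and the infinite families

The next lemma is a complex version of a lemma in [4]. The strategy of this section, finding a toral tessellation and then analysing the remaining matching, also follows the real case there.

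**Lemma 6.** *Let $T$ be a connected subgraph of $A$, not necessarily induced, with $T^2=4I$. Then either $A$ is equivalent to $\mathrm{ND}(T)$, or $T$ is spanning and $A=T+P$, where $P$ is a perfect matching with $PTP=-T$.*

*Proof.* Write the rows of $A$ indexed by the vertices of $T$ as $(T+P\mid Q)$. Each row of $(P\mid Q)$ has one nonzero entry. Suppose $P_{uu'}\ne0$, and $w$ is a $T$-neighbour of $u$ whose row in $P$ is zero. Then $w\neq u'$ and $(A^2)_{wu'}=T_{wu}P_{uu'}\ne0$, which is impossible. By connectedness, $Q=0$ or $P=0$.

If $Q=0$, then $T$ is spanning, $P^2=I$ and $TP+PT=0$. If $P=0$, then $QQ^*=I$, so we may take $Q=(I\mid0)$. The equation $A^2=5I$ then forces the gain matrix on the outside neighbours to be $-T$. All degrees are now 5, so $A=\mathrm{ND}(T)$. ∎

A *necklace* is a subgraph $T$ with $T^2=4I$ of the following form. Its vertices are partitioned into pairs $V_j$ ($j\in\mathbb Z_t$, $t\ge3$), its edges join each $V_j$ completely to $V_{j+1}$, and each $2\times2$ submatrix $T_{j,j+1}$ has rank one.

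**Proposition 7.** *If $A$ contains a necklace, it is equivalent to a member of Theorem 1(a).*

*Proof.* Write $T_{j,j+1}=u_jw_{j+1}^*$ with $u_j,w_j\in\mathbb T^2$. The diagonal part of $T^2=4I$ gives $u_j\perp w_j$. After switching, $T_{j,j+1}=x_jN$, where $N=uw^*$ with $u=(1,1)^\top$ and $w=(1,-1)^\top$. This form is preserved by rescaling a pair $V_j$ or interchanging its two vertices. Rescaling can make all $x_j$ equal. So the first alternative in Lemma 6 gives $\mathrm{ND}(T_t(x))$.

Now let $A=T+P$. The involution $\sigma$ underlying $P$ is an automorphism of the graph of $T$ that preserves quadrangle gains.

We may assume that $\sigma$ permutes the pairs. For $t\ne4$ this holds because the pairs are the twin classes of $T$. For $t=4$, we have $T=\mathrm{IG}(H)$ with $H$ a Hadamard matrix. If the entrywise square of $H$ has rank greater than one, the pairs are its classes of proportional rows and columns, and $\sigma$ permutes these. Otherwise $H$ is equivalent to the real Hadamard matrix of order 4. Each of its three row pairings extends to exactly one necklace partition. The involution $\sigma$ fixes one of these three partitions, and we use that one.

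So $\sigma$ induces an automorphism $\tau$ of the $t$-cycle with $\tau^2=1$. Since $P$ and $T$ have disjoint supports, $\tau j\ne j\pm1$. Thus $\tau$ is the identity, or $t=2s$ and $\tau$ is $j\mapsto j+s$ or, after reindexing, $j\mapsto-j$. Let $P_j$ be the monomial submatrix of $P$ on $V_j\times V_{\tau j}$. Then
$$P_j\,T_{\tau j,\tau(j+1)}\,P_{j+1}^*=-x_jN.\tag{3}$$
We use the identities $XNX=-N$ and $YN^*Y=-N$.

*Identity.* By (3), $u$ and $w$ are eigenvectors of each $P_j$, so $P_j$ is a multiple of $I$ or $X$. It is Hermitian with zero diagonal, so $P_j=\pm X$. By (3) the signs agree. Rescaling, and negating if necessary, gives $T_t(x)+I\otimes X$.

*Half turn.* Again each $P_j$ is a multiple of $I$ or $X$. By interchanging and rescaling in $V_s,\dots,V_{2s-1}$, make all $P_j=X$. Then (3) gives $x_{j+s}=x_j$. Rescaling $V_j$ and $V_{j+s}$ together makes all $x_j$ equal. This gives $T_{2s}(x)+S^s\otimes X$.

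*Reflection.* Now each $P_j$ interchanges the lines spanned by $u$ and $w$, so it is a multiple of $\mathrm{diag}(1,-1)$ or $Y$. Both $P_0$ and $P_s$ are $\pm Y$, and interchanging the two vertices changes the sign. For $0<j<s$, adjust $V_{-j}$ as before. In this way all $P_j=Y$. Rescale $V_j$ and $V_{-j}$ together so that $x_0=\dots=x_{s-1}=1$. By (3), $x_{-j-1}=\bar x_j$. This gives $T_{2s}(1)+R\otimes Y$. ∎

**Proposition 8.** *If all links have type 1, 8 or 9, and not all have type 1, then $A$ contains a necklace.*

*Proof.* If $v$ has type 8 or 9, call the four points in its 4-blocks its *thick* neighbours. Let $p$ be one of them. There is a point $p'$ such that $pp'$ lies in three blocks, all inside $1234$. So $p'$ gives a 4-block in the link of $p$. The thick neighbours of $p$ are therefore $v$ and the vertices giving those three blocks.

Thus thickness is symmetric and defines a 4-regular graph. Let $T$ be a component. If $v,p,u$ is a path in $T$, the block of $u$ at $v$ lies inside $1234$. So all common neighbours of $u$ and $v$ are thick for $v$, and by symmetry for $u$. Hence $(T^2)_{uv}=(A^2)_{uv}=0$, and $T^2=4I$.

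If $T$ has a vertex of type 9, its graph is $K_{4,4}$, and it is a necklace by (F1). Otherwise each vertex has exactly one twin in $T$, so the twin classes form a cycle. The twin classes adjacent to $v$ are $13$ and $24$. The 4-block has ratio 1 on both, which is the rank-one condition. ∎

**Proposition 9.** *If some link has type 7, then $A$ contains a necklace or is equivalent to $\mathrm{IG}(U_6)$.*

*Proof.* Here $BB^*$ has eigenvalues $5,5,5,5,0$, so $E$ has rank one by (2). Each row of $E$ has one nonzero entry, so these entries lie in one column. Thus $W$ has order 6, and we may take its diagonal to be zero.

*Suppose some quadrangle has gain 1.* Permute rows and columns simultaneously, and scale them, so that the first two rows are $(0,1,1,1,1,1)$ and $(1,0,1,1,-1,-1)$. Let the third row be $(p,q,0,r,s,t)$. Orthogonality gives $|r\pm(s+t)|=1$, so $s+t=0$ and $p=q=-r$. Treating the other rows in the same way, we can scale the last four rows to
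$$(1,1,0,-1,b,-b),\quad(1,1,-1,0,c,-c),\quad(1,-1,d,-d,0,1),\quad(1,-1,e,-e,1,0).$$
Orthogonality gives $c=-b$ and $e=-d$. Replace the three diagonal $2\times2$ submatrices by zero. The rows remain orthogonal, and the six other $2\times2$ submatrices in this partition have rank one. This is a necklace, with $t=6$ if $A=\mathrm{IG}(W)$ and $t=3$ if $A=W$.

*Suppose no quadrangle has gain 1.* For any two rows $i,j$, the four terms of their inner product split uniquely into two opposite pairs, at columns $kl$ and $mn$. Orthogonality of columns $k,l$ shows that the quadrangle on rows $mn$ and columns $kl$ also has gain $-1$. So rows $m,n$ determine the same matching $ij|kl|mn$, and likewise so do rows $k,l$.

These matchings therefore form a 1-factorization of $K_6$, which is unique up to isomorphism. Index by $\{\infty\}\cup\mathbb Z_5$ so that the matchings are $\{\infty,j\},\{j\pm1\},\{j\pm2\}$. Scale the nonzero entries of row and column $\infty$ to 1. Then
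$$W_{j,j+d}=-W_{j,j-d}=W_{j-2d,j-d}\qquad(d\ne0).$$
So the remaining $5\times5$ matrix is $\mathrm{circ}(0,\alpha,\beta,-\beta,-\alpha)$. Orthogonality of rows 0 and 1 gives $\beta=\pm i\alpha$. Thus $W$ is $U_6$ up to scaling and conjugation.

If $W=A$, the normalization of row and column $\infty$ can be done by switching, so the circulant is Hermitian. Then $\alpha$ and $\beta$ are both purely imaginary, contradicting $\beta=\pm i\alpha$. Hence $A$ is equivalent to $\mathrm{IG}(U_6)$. ∎

## 5. Links containing a 3-block

Direct multiplication shows that the following matrices have orthogonal rows.

$$U_8=\begin{pmatrix}
1&1&1&1&1&0&0&0\\
1&-1&\omega&-\omega&0&1&0&0\\
1&0&\omega^2&0&\omega&\omega^2&\omega&0\\
1&0&0&\omega&\omega^2&0&1&1\\
0&1&\omega&0&\omega^2&0&\omega&\omega^2\\
0&1&0&\omega^2&\omega&-\omega^2&0&1\\
1&0&0&-1&0&\omega&\omega^2&-1\\
0&1&-1&0&0&-\omega&-\omega&\omega
\end{pmatrix}$$

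$$U_8'=\begin{pmatrix}
1&1&1&1&1&0&0&0\\
1&-1&\omega&-\omega&0&1&0&0\\
1&-\omega^2&\omega^2&0&-1&0&1&0\\
1&\omega^2&0&\omega&0&\omega^2&0&1\\
0&1&\omega&0&\omega^2&0&\omega&-\omega\\
1&0&0&-1&0&\omega&-1&-1\\
0&0&1&0&-1&-\omega^2&\omega^2&1\\
0&0&0&1&-1&\omega^2&-1&\omega
\end{pmatrix}$$

$$U_{10}=\begin{pmatrix}
1&\omega&\omega&1&1&0&0&0&0&0\\
\omega&1&\omega&0&0&1&1&0&0&0\\
\omega&\omega&1&0&0&0&0&1&1&0\\
1&0&0&\omega&\omega^2&-\omega^2&0&-\omega^2&0&0\\
1&0&0&\omega^2&\omega&0&-\omega^2&0&-\omega^2&0\\
0&1&0&-\omega^2&0&-1&0&0&-\omega^2&1\\
0&1&0&0&-\omega^2&0&-1&-\omega^2&0&-1\\
0&0&1&-\omega^2&0&0&-\omega^2&-1&0&-1\\
0&0&1&0&-\omega^2&-\omega^2&0&0&-1&1\\
0&0&0&0&0&1&-1&-1&1&-\omega^2
\end{pmatrix}$$

**Proposition 10.** *If $A$ is bipartite and some link has one of the types 2–6, then $A$ is equivalent to $\mathrm{IG}(U_8)$, $\mathrm{IG}(U_8')$, $\mathrm{IG}(U_{10})$, $\mathrm{ND}(\mathrm{IG}(W_5))$ or $\mathrm{ND}^2(\mathrm{IG}(F_3))$.*

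*Proof.* **Types 5 and 6.** In both types $\lambda(34)=1$ and $\lambda(13)=2$. So, up to conjugation, the block $1234$ is $(1,-1,\omega,-\omega,0)$. By (1), the other blocks are then determined: use the pairs $13,15,35,24$ in type 5, and $13,15,24,25$ in type 6. Thus $B$ consists of rows 2–8 and columns 1–5 of $U_8$ or $U_8'$ respectively.

Suppose some columns $e$ of $E$ are known, and a row has just one nonzero entry outside them. By (2), the column containing that entry can be read off, up to a unit scalar, from $5I-BB^*-\sum ee^*$. Apply this to rows 2, 3 and 4 in turn. It shows that $E$ contains the three displayed columns. All eight rows and columns are now full, so $W$ is $U_8$ or $U_8'$.

**Type 4.** We show that a link of type 5 or 6 also occurs. Suppose not. Then no link contains both a 3-block and a 4-block.

Any two of the six 3-blocks have inner product of modulus 1. So their supports in $E$ are six pairwise intersecting 2-sets. No column meets all six rows, so these 2-sets are sides of a triangle on three columns.

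Two rows with the same 2-set share only one point, since otherwise their links would contain both a 3-block and a 4-block. Among any three of the six blocks, two share two points. So each side of the triangle occurs exactly twice. After relabelling, some column $c$ of $E$ vanishes on $124,135$ and is nonzero on $134,234,125,235$.

Scale the 3-blocks so that their nonzero entries are cube roots of unity. Orthogonality of $c$ to columns 2 and 3 shows that its entries in these four rows differ by cube roots of unity. Orthogonality to column 1 then says that two cube roots of unity sum to zero. This is impossible.

**Type 3.** We may now assume that types 4–6 do not occur. Let $u_1,\dots,u_4$ be the rows giving the 3-blocks. Their links contain a 3-block, so they have type 2 or 3. Any two of these rows share two points and have nonzero inner product there. Hence they share exactly three columns.

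In the link of $u_1$, the rows $v,u_2,u_3,u_4$ thus give 3-blocks. The first shares exactly two points with each of the others. By (R0), a triple sharing exactly two points with another cannot be repeated, and a link of type 2 has only repeated triples. So the link of $u_1$ has type 3, and these four blocks lie on four points.

Consequently one column $c$ of $E$ meets all of $u_1,\dots,u_4$. The rows $v,u_1,\dots,u_4$ and columns $1,2,3,4,c$ form a unit weighing matrix of weight 4. By (F2) and Lemma 6, $A$ is equivalent to $\mathrm{ND}(\mathrm{IG}(W_5))$.

**Type 2.** The row $v$ and the two blocks $123$ give a $3\times3$ Hadamard submatrix $F$. Let $\Omega$ be the six corresponding vertices. Two vertices of $\Omega$ have no common neighbour outside $\Omega$: one would violate orthogonality, and two would make them twins. So each $u\in\Omega$ has two private neighbours $u',u''$. Switch so that the edges to them have gain 1.

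Let $u$ be a row and $w$ a column of $F$. By $A^2=5I$, the submatrix of $A$ on $\{u',u''\}\times\{w',w''\}$ has all row and column sums equal to $-F_{uw}$. So it equals
$$-F_{uw}\begin{pmatrix}\alpha&\beta\\\beta&\alpha\end{pmatrix},\qquad \alpha+\beta=1,\qquad \varepsilon_{uw}:=\alpha-\beta\in\{\pm1,\pm i\sqrt3\}.$$
Put $M_{uw}=\varepsilon_{uw}F_{uw}$. Interchanging the private neighbours of a vertex negates a row or column of $\varepsilon$.

For a vertex $z$ outside these 18 vertices, $(A^2)_{uz}=0$ gives $A_{u'z}=-A_{u''z}=:Z_{uz}$. Taking inner products of the differences of rows $u'$ and $u''$ of $A$ yields
$$MM^*+2ZZ^*=5I.\tag{4}$$
Each column of $Z$ has at most two nonzero entries, because $z$ has degree 5. By (4), each row of $\varepsilon$ is of one of two kinds.

- It has exactly one non-real entry, and its row of $Z$ is zero. Its row of $M$ is then orthogonal to the other two.
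- It is real, and its row of $Z$ has exactly one nonzero entry.

It follows that at most one pair of rows of $M$ is non-orthogonal. The same statements hold for columns.

Permute the non-real entries of $\varepsilon$ onto the diagonal. After scaling and conjugation, $F$ has diagonal entries 1 and all other entries $\omega$.

If $\varepsilon$ is real, two rows of $M$ are orthogonal exactly when the corresponding rows of $\varepsilon$ agree up to sign. So all three agree up to sign, and we may take $\varepsilon=J$. The vertices $u,u'$ for $u\in\Omega$ then induce $\mathrm{ND}(\mathrm{IG}(F))$. Lemma 6 gives $\mathrm{ND}^2(\mathrm{IG}(F_3))$.

If $\varepsilon_{11}$ and $\varepsilon_{22}$ are both non-real, the first two rows of $M$ have inner product $i\sqrt3(\pm\omega\pm\omega^2)\pm1$. This is nonzero, a contradiction.

In the remaining case we may take $\varepsilon_{11}=i\sqrt3$, with all other entries of the first row and column equal to 1. Since $i\sqrt3\,\omega^2=1-\omega$, orthogonality to the first row forces
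$$\varepsilon_{22}=\varepsilon_{33}=1,\qquad\varepsilon_{23}=\varepsilon_{32}=-1.$$
Rows 2 and 3 of $M$ now have inner product 2. By (4) they share one vertex $z$, with opposite entries in $Z$. The same holds for columns 2 and 3. We have now found all of $U_{10}$ except its last entry, which is forced by orthogonality of rows 6 and 10. ∎

**Proposition 11.** *If $A$ is not bipartite, no link has one of the types 2–6.*

*Proof.* Otherwise $\mathrm{IG}(A)$ is one of the five graphs in Proposition 10. Interchanging the two copies of each vertex of $A$ gives an involution $\sigma$ of $\mathrm{IG}(A)$. It swaps the colour classes and preserves the gains of closed walks. It fixes no edge, because $A$ has zero diagonal. In particular it preserves no edge set of odd size.

**The graph $\mathrm{ND}(\mathrm{IG}(W_5))$.** The edges lying in a $K_{2,3}$ form the two copies of $\mathrm{IG}(W_5)$. If $\sigma$ swaps the copies, it preserves the five edges from one colour class of the first copy to the second copy. If it preserves a copy, $A$ has a $5\times5$ principal submatrix with square $4I$ and trace zero. Both are impossible.

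**The graph $\mathrm{ND}^2(\mathrm{IG}(F_3))$.** The underlying graph is $K_{3,3}\square C_4$. Since $\sigma$ permutes the four copies of $K_{3,3}$, it acts on the factors as a pair $(\sigma_1,\sigma_2)$. Exactly one of the two swaps colour classes.

If $\sigma_2$ does, it swaps two adjacent vertices, while $\sigma_1$ fixes a vertex. Then $\sigma$ fixes an edge. If $\sigma_1$ does, it reverses a quadrangle $u,\sigma_1u,w,\sigma_1w$. This quadrangle has the same gain $\omega^{\pm1}$ in all four copies, so $\sigma$ does not preserve gains.

**The graph $\mathrm{IG}(U_{10})$.** There are four subgraphs $K_{3,3}$, on the row sets $\{1,2,3\}$, $\{1,4,5\}$, $\{6,9,10\}$ and $\{7,8,10\}$. Their union has two components, given by the two diagonal $5\times5$ submatrices. Each has 17 edges, so $\sigma$ swaps them. Hence $\sigma$ preserves the 8-cycle given by the upper right $5\times5$ submatrix. But an involution of an 8-cycle that swaps its colour classes fixes an edge.

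**The graphs $\mathrm{IG}(U_8)$ and $\mathrm{IG}(U_8')$.** Here $A$ has order 8, so its complement is $C_3\cup C_5$, $2C_4$ or $C_8$. The first gives twins and the second gives no 3-blocks. So the vertex set is $\mathbb Z_8$, with $j$ adjacent to $j+2,\dots,j+6$, and all links have type 6.

Let $g_j$ be the gain of the closed walk $j,j+4,j+2,j+6,j$. Since $j$ and $j+2$ have three common neighbours, $g_j=\omega^{\pm1}$. The walk defining $g_{j+4}$ is the reverse of this one, so $g_{j+4}=\bar g_j$.

Both $g_j$ and $g_{j-2}$ are ratios in the link of $j$. We saw that a link of type 6 is determined by its supports up to conjugation, and here the supports are invariant under translation. So either $g_{j-2}=g_j$ for all $j$, or $g_{j-2}=\bar g_j$ for all $j$. Either way $g_{j+4}=g_j$, a contradiction. ∎

## 6. All links of type 1

In this case the underlying graph is a $(0,2)$-graph. On such a graph, $A^2=5I$ says exactly that every quadrangle has gain $-1$.

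**Lemma 12.** *Let $\varphi$ be a gain function on a $(0,2)$-graph $G$ of degree 5, with gain 1 on every quadrangle. Then $\varphi$ or $-\varphi$ can be switched to the constant 1. If $G$ is bipartite, $\varphi$ itself can.*

*Proof.* Let $G$ be bipartite. Each vertex has ten vertices at distance 2, so $G$ has at least 22 vertices. Form the covering graph on $V(G)\times\mathbb T$ in which $(v,g)$ is adjacent to $(w,g\varphi(vw))$. Quadrangles lift, so each component is a bipartite $(0,2)$-graph of degree 5.

Such a graph has at most 32 vertices, by Mulder's argument [12], which does not assume finiteness. Indeed, by induction a vertex at distance $j$ from a base vertex has at least $j$ neighbours at distance $j-1$. So at most $\binom5j$ vertices are at distance $j$.

Since $32<2\cdot22$, each component covers $G$ exactly once. Hence all closed walks have gain 1.

If $G$ is not bipartite, apply this to its bipartite double. All even closed walks in $G$ have gain 1, so all odd ones have the same gain $\pm1$. ∎

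Applying the lemma to the quotient of two solutions shows that each graph carries at most one solution, up to switching and negation. We now exhibit eight non-isomorphic $(0,2)$-graphs of degree 5 and decide existence on each. By (F3) there are no others.

**The incidence graph of the $(11,5,2)$ biplane** carries no solution. Lemma 12, applied to the squares of the gains, would allow us to switch a solution to a real one. This would give an integer matrix $W$ with $(\det W)^2=5^{11}$.

**The 5-cube** carries the solution $\mathrm{ND}^4(K_2)$.

**A graph of order 28** carries the solution $\mathrm{ND}(\mathrm{IG}(W_7))$, where $W_7=\mathrm{circ}(-1,1,1,0,1,0,0)$.

**The icosahedron and its bipartite double.** Give every positively oriented face of the icosahedron gain $i$. This is possible because $i^{20}=1$. Each quadrangle bounds two faces, so we get a solution $A$. Then $\mathrm{IG}(A)$ is a solution of order 24.

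**Three quotients of the 5-cube.** Let $\sigma$ be one of the involutions of $\mathbb F_2^5$ given by
$$y\mapsto y+11111,\qquad y\mapsto y+00111,\qquad y\mapsto(y_2,y_1,y_3,y_4,y_5)+00111.$$
Each moves every vertex to distance 3 or 5, so the quotient is a $(0,2)$-graph of order 16 and degree 5. Respectively none, all and half of its vertices lie in triangles, so the three quotients are non-isomorphic.

Let $A$ be the solution on the cube. By Lemma 12, $\sigma$ lifts to a monomial unitary matrix $L$ commuting with $A$. The diagonal matrix $L^2$ is scalar by connectedness, so we may scale $L$ to have $L^2=I$. Restrict $A$ to the fixed space of $L$, using the basis $(e_y+Le_y)/\sqrt2$ with one $y$ from each orbit. This gives a solution on the quotient. For the first quotient, the Clebsch graph, a solution is also given in [13].

The last seven graphs are those of Theorem 1(d).

## 7. Conclusion

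*Proof of Theorem 1.* We have $N^2=0$ and $NN^*+N^*N=4I$, so $T_t(x)^2=4I$. In the last three families of (a), the added matrix is a perfect matching disjoint from the tessellation. It anticommutes with the tessellation because $XNX=-N$ and $YNY=-N^*$. So all members of (a) have square $5I$. The same holds for (c) by direct multiplication, and for (d) by Section 6. The graph $K_6$ has eigenvalues $5$ and $-1$.

Conversely, by Proposition 3 and Lemma 4 we may assume that $A^2=5I$ and that there are no twins. Proposition 5 then lists the possible links.

- If one of the types 2–6 occurs, Propositions 10 and 11 give a graph in (c).
- If type 7 occurs, Propositions 9 and 7 give $\mathrm{IG}(U_6)$ or a graph in (a).
- Otherwise, if type 8 or 9 occurs, Propositions 8 and 7 give a graph in (a).
- If only type 1 occurs, Section 6 gives a graph in (d). ∎

*Proof of Corollary 2.* The matrix $W$ is indecomposable exactly when $\mathrm{IG}(W)$ is connected. The bipartite members of (a) are the first family with $t$ even and the third with $s$ odd. They give matrices of orders $8,12,16,\dots$ and $6,10,14,\dots$. The other bipartite graphs in Theorem 1 are the seven in (c) and those of orders $24,28,32$ in (d). The possible orders of direct sums are therefore the sums of fives and of even numbers at least 6. ∎

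## References

1. P. Wissing, E. R. van Dam, *Unit gain graphs with two distinct eigenvalues and systems of lines in complex space*, arXiv preprint, May 2021.
2. H. C. Chan, C. A. Rodger, J. Seberry, *On inequivalent weighing matrices*, Ars Combin. 21-A (1986), 299–333.
3. M. Harada, A. Munemasa, *On the classification of weighing matrices and self-orthogonal codes*, J. Combin. Des. 20 (2012), 40–57.
4. M. Levit, B. Mohar, B. Tayfeh-Rezaie, *Orthogonal signed graphs of degree 5*, arXiv:2609.08735.
5. Z. Stanić, *Signed graphs with two eigenvalues and vertex degree five*, Ars Math. Contemp. 22 (2022).
6. G. R. W. Greaves, Z. Stanić, *Signed (0,2)-graphs with few eigenvalues and a symmetric spectrum*, arXiv:2107.11556.
7. L. Guo, L. Wang, P. Xiao, *5-regular oriented graphs with optimum skew energy*, arXiv:1603.04280.
8. D. Best, H. Kharaghani, H. Ramp, *On unit weighing matrices with small weight*, arXiv:1209.4581.
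9. U. Haagerup, *Orthogonal maximal abelian ∗-subalgebras of the n×n matrices and cyclic n-roots*, in Operator Algebras and Quantum Field Theory, International Press, 1997.
10. G. Greaves, *Cyclotomic matrices over the Eisenstein and Gaussian integers*, J. Algebra 372 (2012).
11. A. E. Brouwer, *Classification of small (0,2)-graphs*, J. Combin. Theory Ser. A 113 (2006).
12. H. M. Mulder, *(0,λ)-graphs and n-cubes*, Discrete Math. 28 (1979).
13. N. Alon, K. Zheng, *Unitary signings and induced subgraphs of Cayley graphs of $\mathbb Z_2^n$*, Advances in Combinatorics (2020).
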